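# Online load balancing with known makespan: stretching factor 19/13

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online load balancing with known makespan, or bin stretching, jobs arrive one at a time and must be assigned to $m$ identical machines, and the optimal makespan is announced in advance. We give a deterministic algorithm with competitive ratio $19/13<1.4616$ for all sufficiently large $m$. The best published bound is $139/93\approx1.4946$, obtained by an approach that cannot reach $22/15\approx1.4667$. Our ratio is also below $1.4659$, the optimal ratio for many machines when the makespan is unknown but the algorithm has a reordering buffer or may migrate jobs.

The algorithm spreads the first tiny jobs in a thin layer that later jobs can cover. If tiny jobs are scarce, a counting argument shows that it succeeds. If they are plentiful, a volume argument does.

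## 1 Introduction

An instance of *Online Bin Stretching* consists of a number $m$ and a sequence of items that is promised to fit into $m$ bins of size 1. Each item must be put irrevocably into one of $m$ bins before the next one is shown. The largest level that an algorithm ever creates is its *stretching factor*. In scheduling terms, this is online load balancing on identical machines with known optimal makespan.

The problem measures how much one number is worth to an online scheduler. With no information, the best deterministic ratio for many machines lies between $1.88$ [17] and $1.9201$ [9]. With the total size known, it is about $1.585$ [1, 12]. With the makespan known, it has been open since Azar and Regev [4] posed the question.

**Our contribution.**

**Theorem 1.1.** *There is a constant $m_0$ such that for every $m\ge m_0$ there is a deterministic algorithm for Online Bin Stretching with stretching factor $19/13<1.4616$.*

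Böhm, Lieskovský, Schmitt, Sgall and van Stee [5] were the first to get below $3/2$, by $1/186$. Theorem 1.1 gets below it by $1/26$, and passes two thresholds.

- The starting phase of [5] cannot be completed at ratio $22/15$, as its authors point out.
- Without knowledge of the makespan, the optimal deterministic ratio tends to about $1.4659$ as $m\to\infty$ in two strong models. One has a reordering buffer whose size is independent of the input length $n$ [7]. The other allows $o(n)$ job migrations [2]. Thus, on many machines, knowing the makespan is strictly more valuable than either ability.

We do not determine the optimal stretching factor. Our $m_0$ is also far larger than the $60000$ of [5].

**History and related work.** Azar and Regev [4] proved a lower bound of $4/3$ and an upper bound of $13/8$. The upper bound was lowered to $11/7$ [11], $26/17$ [10], $3/2$ [6], and, for large $m$, $139/93$ [5]. For small $m$, computer search gives better bounds on both sides [15, 16], and these searches converge for each fixed $m$ [14].

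We use several ideas from this line of work. Two phases and blocks of bins come from [6, 10, 11]. From [5] we take the counting of items that fit four times in an offline bin, the packing of these items partly alone and partly in pairs, and the use of a rule of last resort. Keeping size classes apart goes back to the Harmonic algorithm [13], and booking space for future items appears in [3]. Our weights are dual feasible functions in the sense of [8]. The main new ingredients are the thin layer of tiny items, the resulting switch from counting to volume, and a fill-up phase that needs only one inequality per block.

## 2 Structure of the algorithm

We scale so that offline bins have size 26 and online bins have size 38. A bin of level at most 12 therefore has room for any item.

### 2.1 Item types

All size intervals are open on the left. Tiny, light and quarter items are called *small*.

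| Type | tiny | light | quarter | medium | half | large | dominant |
|---|---|---|---|---|---|---|---|
| Maximum size | 5 | 6 | 7 | 12 | 14 | 19 | 26 |
| Weight $w$ | 0 | 0 | 0 | size | 13 | size | 26 |
| Weight $c$ | 0 | 0 | 0 | 2 | 3 | 4 | 6 |

The main weight function $u$ is finer.

| Max. size | 5 | 6 | 8 | 9 | 10 | 11 | 12 | 14 | 15 | 16 | 17 | 18 | 20 | 21 | 26 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $u$ | 0 | 19 | 25 | 30 | 34 | 38 | 44 | 50 | 56 | 62 | 66 | 70 | 75 | 81 | 100 |

**Lemma 2.1.** *Every feasible input has total weights $w\le26m$, $c\le6m$ and $u\le100m$.*

*Proof.* The non-small items of an offline bin are contained in one of the following sets: a dominant item, a large and a medium item, two half items, a half and a medium item, or three medium items. This gives the bounds on $w$ and $c$.

For $u$, replace each item of an offline bin by the left end of its interval. The resulting integers sum to at most 25. Splitting $10,11,12$ into $5+5$, $5+6$, $6+6$ preserves the weight.

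The heaviest multisets over $\{5,6,8,9\}$ with sum at most $5,7,8,9,10,11$ weigh $19,25,30,34,38,44$. This settles the bins containing an integer of at least 14. In the other bins, five integers weigh 95 and three or fewer weigh at most 94. The heaviest quadruples containing no 8 or 9, an 8, or a 9 are $(6,6,6,6)$, $(5,6,6,8)$ and $(5,5,6,9)$, of weights $100$, $99$ and $97$. ∎

### 2.2 Phases and stages

The algorithm begins with a *starting phase*, which consists of a *counting stage* and possibly a *volume stage*. It then runs either a *fill-up phase* or an *end game*.

The starting phase has to deal with quarter items. One such item uses a bin poorly, while two of them block the bin for the largest items. If few tiny items exist, the offline packing cannot fill the gaps left by quarter items either, and $u$ detects this. If many exist, we need to have put them underneath the quarter items. The counting stage does so, and ends when there are enough tiny items for a volume argument.

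**Classes and pieces.** Let $\delta=10^{-4}$. Items of size at most $\delta$ form one class, called dust. All other sizes are rounded up to multiples of $\delta^2$, and each rounded size is a class. Rounding changes neither the type nor $u$.

Small items are packed in *pieces*. A light or quarter item is a piece by itself. Tiny items of one class share a *bundle*. Its size is the largest multiple of the class size that is at most 5 in the counting stage, and at most 7 in the volume stage. Dust bundles have size exactly 5 or 7 and are filled by Next Fit. Bundle sizes thus lie in $(2.5,5]$ and $(3.5,7]$, respectively.

**Booking.** The algorithm often books places for many items of one class at once, in at most $K$ bins, where $K$ is a constant. An arriving item takes a free place of its class if there is one. All rules below apply only when there is none.

Levels and weights include booked places, at their rounded sizes. A non-small item that is packed without booking counts with its true size.

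A class books new places only after using up its old ones. Hence the free places have total size at most a constant $C$ depending on $K$. Since $u(z)\le5z$, at all times

$$\text{total level}\le26.003\,m+C,\qquad\text{total weight }u\le100m+5C.\tag{1}$$

### 2.3 Bin types

We fix constants $K\ll P\ll G\ll G'\ll m_0$, each large enough in terms of the previous ones. The notation $O(1)$ may depend on all of them except $m_0$.

Between $P$ and $P+K$ bins form the *pool*. The other bins are divided into $M$ *blocks* of $K$ bins each, of the following kinds.

- A *free* block is empty.
- A *lined* block has one bundle of a common size $\lambda\in(2.5,5]$ in a fraction $\varphi=1.2/\lambda<0.48$ of its bins, and nothing else. These bundles are its *lining*, of average level $1.2$. Free and lined blocks are *unused*.
- A *loaded* block carries a pattern of pieces of one size, and possibly a lining. Bins to which the pattern gives a level above 12 are *blocked*. In each pattern, all blocked bins have the same level, at most $16.8$, and they form at most a quarter of the block. A loaded block is *touched* once it receives a dominant item.
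- To *fill* a block with an item class or piece of size $z$ means to book as many copies as fit in each of its bins. The block is then *filled*, and no longer unused or loaded.
- *Dominant*, *half* and *guard* blocks supply bins one at a time. When the current block of one of these kinds is used up and another bin is needed, an unused block replaces it. For guard blocks, this must be a free block.

A *guard* is a bin of a guard block that was opened for a single light or quarter piece. A guard or a bin of a loaded block is *live* as long as it holds only small items.

A bin outside the pool is *closed* if it holds a dominant item, holds two half or large items, or lies in a filled block. A closed bin with a dominant item outside the loaded blocks is *stray*. A bin outside the filled blocks is *lone* if its only non-small item is a half or large item.

**Guarantees.** Consider the pattern of a loaded block, including its lining. Let $V$ be its average level, $U$ its average weight $u$, and $F(\ell)$ the fraction of its bins of level at most $\ell$. On average, a bin has room for

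$$N(z)=\sum_{k\ge1}F(38-kz)$$

items of size $z$. The *guarantees* of the block are

$$g=\inf_{0<z\le26}\big(V+zN(z)\big),\qquad g_u=\inf_{5<z\le26}\big(U+u(z)N(z)\big).$$

Filling an untouched block brings its average level to at least $g$. If $z>5$, it also brings its average weight to at least $g_u$. For $g$ it suffices to consider $z\in(13,26]$, because every smaller $z$ has a multiple $kz$ in this range and $zN(z)\ge kzN(kz)$.

We treat fractions of a block as real numbers. Rounding them to multiples of $1/K$ changes averages by $O(1/K)$. The lemmas of Section 4 leave room for this.

### 2.4 Proof overview

Section 3 gives the starting phase, which runs until no unused block is available. Section 4 bounds the guarantees and the contents of the blocks. Section 5 shows that the starting phase ends in one of three good situations. In two of them the guarantees are large enough, and the fill-up phase of Section 6 packs the remaining items. In the third there may be no slack at all, and Section 7 handles it exactly.

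## 3 Algorithm in the starting phase

The counting stage uses two patterns.

**Quarter pattern.** Of the bins, 25% get two quarter pieces, 52% get one, and 23% get none. A lining may be present already or be added later. In both cases its bundles are located as follows:

1. up to 25% of the block among the bins with one piece;
2. up to a further 15% among the bins with no piece;
3. the rest again among the bins with one piece.

A quarter block without a lining is *bare*.

**Light pattern.** For pieces of size $x$, 52% of the bins get two pieces, 34% get one, and 14% get none. If $x\le5.6$, then 10% of the block, chosen among the bins with two pieces, get a third.

The volume stage uses the *early* and *late* patterns of Lemma 4.2.

A guard is *valid* unless it has received a dominant item of size at most 21. The packing rules are as follows.

**Small items.** The piece is *absorbed* by a closed bin in which it fits, if there is one. In the counting stage, however, bundles may not enter stray bins. A piece that is not absorbed is treated according to the stage.

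*Counting stage.*

- A bundle lines an untouched bare quarter block if there is one, and otherwise a free block.
- If fewer than $G$ guards are valid, a light or quarter piece opens a new guard.
- Otherwise, a light piece loads a free block. A quarter piece loads a lined block if there is one, and otherwise a free block.

If these rules need a free block, none exists, and a lined block does exist, we *switch* to the volume stage and treat the item again.

*Volume stage.* The piece loads a lined block. The first $\lceil0.16M\rceil$ blocks loaded in this stage get the early pattern, and all others get the late pattern.

**Dominant items.** Order the loaded blocks in three groups: counting-stage blocks, then late blocks, then early blocks. Within a group, use the order of loading. The item goes to the first option that exists.

1. The first loaded block with a live bin in which it fits, using a blocked bin of that block if possible.
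2. A live guard.
3. The next bin of the dominant block.

**Half items.** Use First Fit on the *half bins*, which are the bins whose first non-small item is a half item packed by this rule. Failing that, use a lone bin. Failing that, open a new half bin: a live guard if there is one, and otherwise the next bin of the half block. In a lined half block, we order the bins so that each bin with a bundle directly follows an empty bin.

**Medium and large items.** The first $P$ of these items are packed by the *careful rule*. A pool bin opened by a medium item or by a large item above 17 is called *mixed*.

- A medium item uses First Fit on the mixed bins.
- A large item above 17 uses First Fit on the mixed bins, and then tries the lone bins.
- A large item of size at most 17 uses a lone bin.
- If this fails, the item opens an empty pool bin.

Every later medium or large item fills an unused block with its class.

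The starting phase ends when a rule needs a new block and no unused block is left. The current item is passed to the next phase.

**Observation 3.1.** *There is at most one lone bin, except that a lone half item may coexist with a lone large item above 17.*

Indeed, a lone bin has level at most 21, so any item of size at most 17 fits into it. Any large item fits with a lone large item.

## 4 Properties of the bins in the starting phase

### 4.1 Guarantees in the counting stage

**Lemma 4.1.** *Quarter and light blocks have $g_u\ge100.2$. Light blocks, and quarter blocks with a lining, have $g\ge26.14$.*

*Proof.* A quarter block, with or without a lining, satisfies

$$F(0)\ge0.08,\quad F(7)\ge0.42,\quad F(10)\ge0.5,\quad F(12)=0.75,\quad F(14)=1,$$

$$F(\ell)\ge0.48-1.2/\ell\qquad(3\le\ell\le4.8).$$

For $F(10)$, note that the third location of bundles is used only if $\lambda<3$. For the last bound, either $\lambda\le\ell$ and $F(\ell)\ge0.23$, or $\varphi<1.2/\ell$ and at least $0.48-1.2/\ell$ of the bins are empty.

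A light block has $F(0)=0.14$, $F(6)=0.48$, $F(12)\ge0.9$ and $F(17)=1$. We obtain these lower bounds on $N(z)$ at the right ends of the intervals of $u$.

| $z$ | 6 | 8 | 9 | 10 | 11 | 12 | 14 | 15 | 16 | 17 | 18 | 20, 21 | 26 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| quarter | 4.42 | 3 | 2.5 | 2.42 | 2 | 2 | 1.5 | 1.42 | 1.23 | 1.18 | 1.08 | 1 | 0.75 |
| light | 4.52 | 3.38 | 2.62 | 2.48 | 2.04 | 2.04 | 1.48 | 1.48 | 1.48 | 1.14 | 1.14 | 1 | 0.9 |

Quarter blocks thus have $u(z)N(z)\ge75$ and $U=25.5$. Light blocks have $u(z)N(z)\ge74$ and $U\ge26.22$. This proves the first claim.

A quarter block with pieces of size $a$ and a lining has $V=1.02a+1.2\ge7.32$. On the intervals

$$(13,14],\quad(14,15.5],\quad(15.5,16.6],\quad(17.5,19],\quad(19,38-2a]$$

we have $N\ge1.5,\ 1.42,\ 1.23,\ 1.08,\ 1$, respectively, so $zN(z)\ge18.9$. For $z\in(16.6,17.5]$ put $\ell=38-2z$. Then $zN(z)\ge(19-\ell/2)(1.48-1.2/\ell)$, which is concave in $\ell$ and at least $18.9$ at both ends. For $z>38-2a$ we get $V+0.75(38-2a)=29.7-0.48a\ge26.34$. Hence $g\ge26.22$.

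A light block has $V=tx\ge7.4$, where $t=1.48$ for $x\le5.6$ and $t=1.38$ otherwise. For $13<z\le(38-x)/2$ and for $z>19$ we have $zN(z)\ge19$. In between,

$$V+zN(z)\ge tx+1.14\cdot\frac{38-x}{2}=21.66+(t-0.57)x\ge26.19.\qquad∎$$

### 4.2 Guarantees in the volume stage

**Lemma 4.2.** *For every lined block and every piece size $X\in(3.5,7]$, there are*

- *a late pattern with $g\ge26.14$ and all levels at most 14, and*
- *an early pattern with $V\ge6.35$, $g\ge25.35$ and all levels at most 13.*

*Proof.* Let $f(\ell)=\ell/(38-\ell)$. Call a pattern *admissible* if $F(\ell)\ge f(\ell)$ for all $\ell<12$ and at most $0.18$ of its bins are blocked, all at one level of at most 14.

For $13<z\le19$, an admissible pattern has $N(z)\ge1+f(38-2z)=19/z$. For $z>19$ it has $zN(z)\ge\min\{19,\ 0.82\cdot24\}$. So $g\ge V+19$, and it suffices to find admissible patterns with $V>7.14$ and $V>6.35$, respectively.

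**Pieces with $X>6$.** Leave a fraction $f(X)$ of the bins empty, and put one piece into every other bin, including all bins with a bundle. This is admissible, since $\lambda+X\le12$ and $1-\varphi\ge f(12)$. The average level $1.2+X(1-f(X))$ increases with $X$. It equals $6.075$ at $X=6$ and exceeds $6.358$ at $X=6.5$. This is the early pattern for $X>6.5$.

For the late pattern, and for the early pattern when $X\le6.5$, add a second piece to $0.18$ of the bins. Choose them among the nonempty bins without a bundle, which form a fraction $1-f(X)-\varphi>0.29$. Now $V\ge7.155$. Admissibility requires $\varphi+0.18\le1-f(\lambda+X)$. This holds because $1.2/\lambda+f(\lambda+7)$ is convex and is below $0.82$ at $\lambda=2.5$ and $\lambda=5$.

**The base pattern for $X\le6$.** Identify the bins with positions $q\in[0,1)$ so that the bundles occupy $[f(\lambda),q_1)$, where $q_1=f(\lambda)+\varphi\in(0.39,0.551)$. Allow level $\ell$ at position $q$ if $\ell\le12$ and $f(\ell)\le q$.

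Each bin with a bundle gets one piece if this is allowed. Every other bin gets as many pieces as allowed. The pattern is admissible and has no blocked bins. Counting pieces gives $V\ge1.2+Xt$, where

$$t=\begin{cases}3-f(\lambda+X)-q_1-\max\{q_1,f(3X)\}&\text{if }X\le4,\\[2pt]2-f(\lambda+X)-\max\{q_1,f(2X)\}+\max\{0,f(\lambda)-f(X)\}&\text{if }X>4.\end{cases}$$

In each range $Xt$ increases with $X$. Indeed, $t\ge1.04$, while $f'\le38/676$ on $[0,12]$ gives $X\,|\partial t/\partial X|\le1.02$. For the values of $X$ below, $t$ is concave in $\lambda$ on either side of $\lambda=X$. Checking endpoints gives the following bounds.

| Range of $X$ | Range of $\lambda$ | Worst $(X,\lambda)$ | Lower bound on $V$ |
|---|---|---|---|
| $(3.5,4]$ | all | $(3.5,\,2.5)$ | 7.19 |
| $(4,6]$ | $\lambda\ge3.5$ | $(4,\,3.5)$ | 6.439 |
| $[4.25,6]$ | all | $(4.25,\,2.5)$ | 6.44 |
| $[14/3,6]$ | $\lambda\ge3.5$ | $(14/3,\,14/3)$ | 7.16 |
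| $[5,6]$ | all | $(5,\,2.5)$ | 7.21 |

The base pattern serves as the late pattern except in two cases.

*Case $\lambda\ge3.5$ and $4<X<14/3$.* Add a third piece at the last $0.18$ of the positions. These bins reach level $3X<14$, and $V\ge6.439+0.72>7.15$.

*Case $\lambda<3.5$ and $4<X<5$.* The base pattern has levels $0<\lambda<\lambda+X<2X$, and the bins of level $2X$ are those with $q\ge q_1$. Raise a fraction $r$ of the block from level $\lambda+X$ to $\lambda+2X<14$. Take $r=q_1-f(2X)$, but at most $0.18$ if $\lambda+2X>12$.

There are enough such bins, since $f(\lambda+X)\le f(2X)$. A fraction $q_1-r\ge f(2X)$ stays below $2X$, and $1-r\ge f(12)$, so the pattern is admissible. If $r=q_1-f(2X)$, then

$$V=1.2+X\big(2-f(\lambda+X)-f(2X)\big)\ge7.149,$$

the worst case being $(X,\lambda)=(4,3.5)$. Otherwise $X>4.25$, and $V\ge6.44+0.18\cdot4.25>7.2$.

The base pattern also serves as the early pattern, unless $\lambda<3.5$ and $4<X<4.25$. In that case $\lambda+2X<12$, so the late pattern has no blocked bins and we use it instead. ∎

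### 4.3 The other blocks

**Lemma 4.3.** *If an unused block is filled with a medium or large class, the new places have average size at least $26.9$ and average weight $u$ at least $100$ per bin.*

*Proof.* Let $n$ be the average number of new places of size $z$. On $(7,8.25]$, $(8.25,9.5]$, $(9.5,11]$ and $(11,12]$ we have $n\ge4,\ 3.52,\ 3$ and $2.52$, respectively. Both claims follow for medium items.

For large items, $n=2$ unless the block is lined and $z>19-\lambda/2\ge16.5$. In that case $n=2-1.2/\lambda\ge1.52$, so $u(z)n\ge100.3$. Also $zn\ge(19-\lambda/2)(2-1.2/\lambda)$, which is concave in $\lambda$ and at least $26.98$ at both ends of its range. ∎

**Lemma 4.4.** *All but $O(1)$ of the half blocks begun in the volume stage have average level at least $26.2$.*

*Proof.* If a half bin has level at most $76/3$, then all half items in later half bins exceed $38/3$. So, apart from a lone bin, at most one half bin has level at most $76/3$. Discard the blocks containing these two bins, and the current block.

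The remaining blocks were lined. Let $b>12$ be the smallest half item in a bin with a bundle. This bin has level at least $2b+\lambda$, and the preceding bin has level above $38-b$. Together they hold more than $50+\lambda$. The block therefore has average level at least

$$\varphi(50+\lambda)+(1-2\varphi)\tfrac{76}{3}=\tfrac{76}{3}+1.2-\tfrac23\varphi>26.21.\qquad∎$$

**Lemma 4.5.** *In each of the three groups, at most one touched block has a live unblocked bin. Every other touched block has average level at least $g$ and average weight at least $g_u$.*

*Proof.* Every dominant item fits into every live unblocked bin, which gives the first claim. Consider any other touched block.

If it has no live bin, every bin holds a dominant item. Its averages are then at least $V+19\ge g$ and $U+75\ge g_u$.

Otherwise it has a live blocked bin, of level $\ell\le16.8$. Blocked bins are preferred, so all dominant items in unblocked bins of this block exceed $38-\ell>21$. If $p$ is the fraction of blocked bins, the averages are at least $V+(1-p)(38-\ell)\ge g$ and $U+100(1-p)\ge g_u$. ∎

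Let $t_2$ be the last time at which a guard was opened or a block was loaded. Let $t_1$ be the last such time in the counting stage.

**Lemma 4.6.**

1. *At times $t_1$ and $t_2$, all closed bins have level above 31. At the switch, this holds for all closed bins that are not stray.*
2. *Every stray bin closed before $t_1$ has weight $u$ at least 100.*
3. *In the volume stage, every bare quarter block is touched, and all but one of them have average level at least $26.25$.*

*Proof.* At each time in the first statement, a piece of size at most 7 was not absorbed.

At time $t_1$, a stray bin holds at most one bundle, of size at most 5. If its dominant item has size $d$, its light and quarter pieces thus total more than $26-d$. They weigh at least 25 if $d\le20$, and at least 19 if $d\le21$. For $d>21$ the dominant item alone weighs 100.

A bare block is created only when there is no lined block. A lined block is created only when there is no untouched bare block. A lined block exists at the switch, so all bare blocks are touched by then. In all but one of them the unblocked bins are closed, so the average level is at least $\frac34\cdot31+\frac14\cdot12=26.25$. ∎

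## 5 The starting phase succeeds

### 5.1 Good situations

The *level value* of a loaded block is the larger of its average level and $g$. Its *weight value* is the larger of its average weight $u$ and $g_u$. For all other blocks, the two values are simply the averages.

**Good Situation 1 (volume).** There is no untouched bare block, and the level values of the $M$ blocks average at least $26.01$.

**Good Situation 2 (weight).** There has been no switch, and $K$ times the sum of the weight values is at least $100m+5C+200K$.

**Good Situation 3 (no live bin).** No bin is live.

### 5.2 Ways to end the starting phase

**Theorem 5.1.** *When the starting phase ends, one of the three good situations holds.*

*Proof.* Assume that some bin is live. Every live bin has been live since $t_2$, and since $t_1$ if it stems from the counting stage. Call a dominant item *recent* if it was put into a dominant block after $t_2$. A recent item did not fit into any bin that is still live.

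**Case 1.** *The switch has occurred, and either there is no recent item or some early or late block has a live bin.*

We establish Good Situation 1. Apart from $O(1)$ exceptions, the blocks have at least the following level values.

| Blocks | Value | Reason |
|---|---|---|
| filled | 26.9 | Lemma 4.3 |
| half | 26.2 | Lemmas 4.4 and 4.6(1) |
| guard, and dominant without recent items | 31 | Lemma 4.6(1) |
| bare quarter | 26.25 | Lemma 4.6(3) |
| other quarter, light, late | 26.14 | Lemmas 4.1 and 4.2 |
| early | 25.35 | Lemma 4.2 |

For the guard blocks we used that at most $G$ guards were not yet closed at $t_2$.

If there are recent items, then $t_2$ lies in the volume stage, so all dominant blocks begun after $t_2$ were lined. If moreover an early block has a live bin, its level is at most 13 and all recent items exceed 25. These dominant blocks then have value at least $26.19$.

In this case, and also if there is no recent item, the average value is at least

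$$0.16\cdot25.35+0.84\cdot26.14-o(1)=26.0136-o(1).$$

It remains to consider recent items when a late block has a live bin $B$ and no early block has one. Since a late block exists, there are $\lceil0.16M\rceil$ early blocks. Every dominant item put into an early block or a dominant block after $t_2$ passed over $B$, and so exceeds 24.

An early block that was untouched at $t_2$ therefore has average level at least $6.35+24=30.35$. In all other early blocks but one, the unblocked bins were closed at $t_2$, and the blocked bins are closed now. All their levels exceed 31. All but $O(1)$ of the remaining blocks have value at least $25.19$. The average is at least

$$0.16\cdot30.35+0.84\cdot25.19-o(1)=26.0156-o(1).$$

**Case 2.** *Case 1 does not apply, and some guard is live.*

This guard has been available since $t_1$. So since $t_1$, no bin of a dominant or half block has been opened. In particular there is no recent item, and hence there has been no switch.

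By Lemmas 4.3 and 4.6(1), all but $O(1)$ of the blocks that are not loaded have average level at least $26.9$. By (1), there must be at least $G'$ loaded blocks, and each has weight value at least $100.2$.

Filled blocks, closed half bins and stray bins closed before $t_1$ have weight at least 100 per bin. The only other bins are the pool, the rest of the three current blocks, one lone half bin, and at most $G$ guards. So $K$ times the sum of the weight values is at least

$$100(m-P-4K-1-G)+0.2KG'.$$

As $G'\gg G$, Good Situation 2 holds.

**Case 3.** *Case 1 does not apply, and no guard is live.*

Then no early or late block has a live bin, and some counting-stage block has a live bin $B$. Every item of size at most 21 fits into $B$. So every dominant item that has entered a guard, a dominant block, or an early or late block since the block of $B$ was loaded exceeds 21, and weighs 100.

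Together with Lemma 4.6(2), this shows that all stray bins and all bins of early and late blocks have weight at least 100.

When the block of $B$ was loaded, $G$ guards were valid, and none of them has become invalid since. None is live, so all but one hold a dominant item above 21 or two half or large items. Each of these weighs at least 119. Counting as in Case 2, $K$ times the sum of the weight values is at least

$$100(m-P-4K-1)+19(G-1)>100m+5C+200K.$$

If there has been no switch, this is Good Situation 2. Otherwise there is a recent item, so no unblocked bin is live. By Lemma 4.5, all weight values are then already attained, which contradicts (1). ∎

## 6 The fill-up phase

In Good Situations 1 and 2, the algorithm continues as follows.

- A dominant item is packed by option 1 of its rule.
- A piece is absorbed by any closed bin in which it fits, stray or not.
- A bundle that is not absorbed lines an untouched bare block, if there is one.
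- Any other item or piece fills an untouched loaded block with its class.

**Theorem 6.1.** *The fill-up phase packs all remaining items.*

*Proof.* If an item cannot be packed, no untouched loaded block is left. Every block that was loaded has then been filled or touched. Lemma 4.5 remains valid in this phase.

Start from Good Situation 1. No lining is ever added. At the time of failure, all blocks but three have an average level of at least their level value. The total level is at least $26.01m-O(1)$, contradicting (1).

Start from Good Situation 2. Adding a lining keeps $g_u\ge100.2$. Suppose first that every bundle is absorbed or lines a bare block. Then blocks are filled only with sizes above 5. At the time of failure, all loaded blocks but one have attained their guarantee $g_u$, or their larger weight value. The exception loses at most $g_u\le U+75<200$ per bin. This contradicts (1).

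Otherwise, consider the first bundle that is neither absorbed nor used for a lining. At that moment all closed bins have level above 31, and there is no untouched bare block. Untouched loaded blocks have $g\ge26.14$ by Lemma 4.1. All touched blocks but one have average level at least $\frac34\cdot31+\frac14\cdot12$. In the other blocks, all but $O(1)$ bins are closed. So Good Situation 1 holds, and the first argument applies from then on. ∎

## 7 The end game

In Good Situation 3, all but $O(1)$ bins are closed. The algorithm continues as follows.

- A piece is absorbed by any closed bin. This is always possible, since otherwise almost all levels would exceed 31, contradicting (1).
- Medium and large items follow the careful rule, and half items follow their rule.
- A dominant item or a new half bin takes an unopened bin of the current dominant, half or guard block. Once these are gone, it takes an empty pool bin.
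- *Rule of last resort:* if an item needs an empty pool bin and none is left, it goes into any bin in which it fits.

**Theorem 7.1.** *The end game packs all remaining items.*

*Proof.* Suppose that a non-small item fits into no bin. Consider the moment at which the rule of last resort is first invoked. The pool has no empty bin then.

**Case A.** *At least $P$ items have been packed by the careful rule.*

At most three mixed bins have level at most 27. Indeed, after the first such bin, all medium items exceed 11. A later such bin must therefore hold either a lone large item, or one or two medium items and nothing else. Each of these two forms occurs at most once.

All other mixed bins have $w>27$, because a mixed bin containing a half item also contains an item above 17. A bin holding a large item and another half or large item also has $w>27$. A bin holds at most five non-small items, so at least $P/5-5$ bins have $w>27$.

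By Lemma 4.3, filled blocks have average $w$ at least 26, up to free places of total size $C$. Every remaining bin holds a dominant item or two half items, except for at most $3K$ unopened bins and the five bins already excluded. The total weight $w$ is thus at least

$$26m+P/5-5-26(3K+5)-C>26m,$$

contradicting Lemma 2.1.

**Case B.** *Fewer than $P$ items have been packed by the careful rule.*

Then no block is filled. Some pool bin was opened for a dominant or half item, so all bins have been opened. The only bins with $c<6$ are the lone bins and at most one mixed bin $S$, which holds one or two medium items and nothing else. From now on, weights of bins only increase.

At the time of failure, put the failing item into an extra bin. The *deficit* of a bin is $\max\{0,6-c\}$. If the $m+1$ deficits total at most 5, then the input has $c>6m$, contradicting Lemma 2.1.

If the failing item is medium, all $m$ levels exceed 26. The only one of these bins that can have a deficit is a formerly lone half bin that has received a medium item. The total is at most $4+1$.

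If the failing item is half, all $m$ levels exceed 24. At most two of these bins have a deficit, and each holds a half and a medium item. The total is at most $3+1+1$.

If the failing item is large or dominant, no level is at most 12, so $S$ has deficit at most 2. A failing large item would fit with a lone large item. Hence at most one of the $m+1$ bins holds a lone large item, with deficit 2. The formerly lone half bin has deficit at most 3.

The total can therefore reach 6 only if there is a lone large item $L$, the half bin is still lone, and $S$ has a deficit. No half item has then been packed by last resort, because it would have fitted into the lone half bin. So $S$ consists of two medium items $z,z'$.

We have $L>17$, by Observation 3.1 or because $L$ failed. We also have $z+z'+L>38$. Indeed, $L$ did not fit into $S$, and $S$ cannot have been opened after the bin of $L$, where its first item would have fitted.

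We now use $w$. The lone half bin, $S$ and the bin of $L$ together fall short of $3\cdot26$ by

$$13+(52-z-z'-L)<27.$$

All other bins have $w\ge26$. To see this, consider one that holds neither a dominant item nor two half items. If it holds a large item and another half or large item, then $w>27$. Otherwise it is a mixed bin that precedes $S$, and it has refused both $z$ and $z'$. Then $w>38-\min\{z,z'\}\ge26$.

If $\min\{z,z'\}>11$, then $z+z'+L>39$ and the shortfall is below 26. If $\min\{z,z'\}\le11$ and a bin of the kind just considered exists, it has $w>27$, so the net shortfall is again below 26. In both cases the input has $w>26m$, a contradiction.

In the remaining case, every other bin holds a dominant item or two half items. Since $z,z'\le12$ and $z+z'+L>38$, neither $z$ nor $z'$ fits with $L$ in an offline bin. Give weight 6 to $L$ and to each dominant item, 3 to each half item, 2 to each of $z$ and $z'$, and 0 to all other items. Every offline bin weighs at most 6. But our $m+1$ bins have total deficit $2+3=5$, a contradiction. ∎

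*Proof of Theorem 1.1.* The starting phase packs every item until it ends. By Theorem 5.1, it ends in a good situation. By Theorems 6.1 and 7.1, all remaining items are then packed. No level ever exceeds 38, so the stretching factor is $38/26=19/13$. ∎

## 8 Dependency on the parameters

The constant $m_0$ is governed by the number of size classes, since each class may leave one block with free places. We have not tried to reduce it.

The ratio is limited by the balance in Case 1 of Theorem 5.1. Early blocks must keep room for the largest items and therefore fall short in volume. All other blocks pay for this. A thicker lining would reduce the shortfall, but it would soon violate Lemma 4.3, because fewer bins could take two large items. We do not claim that $19/13$ is optimal, and the exact stretching factor for large $m$ remains open.
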